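# Torus Actions and Positive Scalar Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed connected orientable manifold carries a metric of positive scalar curvature if a torus of rank four acts on it effectively with null-homotopic orbits. No assumption is made on the fundamental group or on spin structures. In the absence of exceptional strata of codimension two, rank three suffices, and the metric can be chosen invariant under any given subtorus of corank three. For circle actions with null-homotopic orbits in dimension at least five, twice the bordism class of the manifold contains a manifold of positive scalar curvature. As a corollary, the degree of symmetry of an orientable manifold without such a metric is bounded in terms of the center of its fundamental group, independently of the dimension.

## 0 Introduction

By a theorem of Atiyah and Hirzebruch [**AH**], the $\widehat A$-genus of a closed connected spin manifold with a nontrivial circle action is zero. Browder and Hsiang [**BH**] extended this to higher $\widehat A$-genera. Liu and Ma [**LM**] proved versions for families and for elliptic genera, and expected applications to topology and geometry. Their conjecture on $K$-theoretic rigidity was proved in [**LMZ**].

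For nonabelian groups, the vanishing of the Dirac index has a geometric cause. Lawson and Yau [**LY**] showed that an effective action of a compact connected nonabelian Lie group produces a metric of positive scalar curvature. For circles this fails, even on homotopy spheres [**Sch**]. The purpose of this paper is to prove the theorem of Lawson and Yau for tori of rank at least four.

Some hypothesis is needed to exclude a torus acting on itself. We call an action of a torus $T$ on a connected manifold $M$ *$\pi_1$-trivial* if an orbit map induces the trivial homomorphism $\pi_1(T)\to\pi_1(M)$. This holds if there is a fixed point, and hence whenever $M$ is closed with $\chi(M)\neq0$. It also holds if $\pi_1(M)$ has trivial center.

**Theorem A.** *A closed connected orientable manifold with an effective $\pi_1$-trivial action of $T^4$ carries a metric of positive scalar curvature.*

For a general fundamental group, the vanishing of Dirac indices does not imply the existence of such a metric [**Sc**]. Thus Theorem A is a stronger kind of statement than an index vanishing theorem, and its proof uses no index theory. We cut $M$ into two pieces. The first has an invariant metric of positive scalar curvature, and the second is a family of tori over a thickened $2$-complex. We untwist this family by a bordism that preserves positive scalar curvature along the boundary. Then we fill in the fibers, using the fact that every spin $3$-torus bounds.

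The closest earlier work is due to Wiemeler [**Wi1**]. He constructed invariant metrics when a circle has a fixed component of codimension two. He also constructed metrics for $\pi_1$-trivial circle actions in dimension at least five, when the universal cover is not spin or the lifted action has odd type. We use both results. Actions of even type, which his theorems leave open, are our main concern.

The passage between a torus bundle and its base goes back to Bérard Bergery [**BB**], and the use of special Morse functions in this subject to Hanke [**Ha**]. The untwisting is modeled on Stolz's principle that the obstruction to extending a metric depends only on the tangential $2$-type [**St**].

Rank two is not enough in Theorem A. We settle rank three only when there is no exceptional stratum of codimension two; the general case of rank three is left open. We do not treat nonorientable manifolds.

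This paper is organized as follows. In Section 1 we state the main theorem in its equivariant form and decompose the manifold. In Section 2 we prove the theorem and state a conjecture. In Section 3 we treat circle actions, derive bounds on the degree of symmetry, and give examples.

## 1 The main theorem and a decomposition

This section is organized as follows. In Section 1.1 we state Theorem 1.1. In Section 1.2 we recall the results on surgery that we need. In Section 1.3 we decompose $M$, and in Section 1.4 we normalize the metric along the cut.

All actions are smooth, and all orbifolds are effective. We write *psc* for positive scalar curvature. Metrics on manifolds or orbifolds with boundary are products near the boundary, and corners are smoothed without comment.

### 1.1 Statement

Let a torus $T$ act effectively on a closed connected orientable manifold $M$.

**Definition 1.1.** A point $x\in M$ is a *Seifert point* if its isotropy group $T_x$ is finite and nontrivial, and the fixed set of $T_x$ has codimension two at $x$.

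**Theorem 1.1.** *Assume that the action is $\pi_1$-trivial. Let $T'\subset T$ be a subtorus, possibly trivial, with $T'\cap T_x=1$ for every Seifert point $x$. Assume one of the following:*

*(a) $\dim T/T'\ge4$;*

*(b) $\dim T/T'\geq3$ and there are no Seifert points.*

*Then $M$ carries a $T'$-invariant psc metric.*

Theorem A is case (a) with $T'=1$.

### 1.2 Surgery

Let $G$ be a compact Lie group, $H\subset G$ a closed subgroup, and $V_\pm$ orthogonal representations of $H$. The $G$-handle
$$G\times_H\big(D(V_-)\times D(V_+)\big)\tag{1.1}$$
is attached along $G\times_H(S(V_-)\times D(V_+))$. We call $\dim V_+$ its *coindex*. It is the codimension of the associated surgery. We use the following standard facts.

**(S1)** An equivariant surgery of codimension at least three preserves the existence of an invariant psc metric. The metric need only be changed near the surgered submanifold. See [**GL**] and [**SY**], and for the equivariant case [**BB**, Theorem 11.1] and [**Ha**].

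**(S2)** Attaching a $G$-handle of coindex at least three to a compact $G$-manifold with an invariant psc metric gives a manifold with an invariant psc metric.

Without the group, (S2) is Gajer's theorem [**Ga**]. One deforms the boundary metric near the attaching submanifold to a Riemannian submersion with small torpedo fibers, and glues in the handle with the corresponding submersion metric. These steps use only the distance function, the normal exponential map, invariant connections and convex combinations of metrics. So they respect $G$, just as in (S1).

**(S3)** A path of invariant psc metrics on a closed manifold $Q$ gives an invariant psc metric on $Q\times[0,L]$, for large $L$, with the endpoints of the path as boundary metrics [**GL**]. We may therefore glue along isotopic boundary metrics.

We also use two theorems from [**Wi1**].

**(W1)** If a torus acts effectively on a closed connected manifold, and a circle subgroup has a fixed component of codimension two, then there is an invariant psc metric.

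**(W2)** Let $S^1$ act effectively and $\pi_1$-trivially on a closed connected manifold $M$ of dimension at least five. Suppose that the universal cover is spin and that the lifted action does not lift to its spin structure. Then $M$ carries a psc metric.

### 1.3 The decomposition

Put $r=\dim T$ and $q=\dim M-r$. In view of (W1), we will be able to assume the following.

$(*)$ *No circle in $T$ has a fixed component of codimension two.*

**Lemma 1.1.** *If the action is $\pi_1$-trivial, $r\ge2$, and $(*)$ holds, then $q\ge3$.*

*Proof.* Suppose that $q\le2$.

Assume first that an isotropy group $H$ has dimension $e\ge1$. Its identity component acts faithfully on the slice, which has dimension $q+e$. The number of nonzero weights is therefore at least $e$ and at most $(q+e)/2$. This forces the number to be $e$, and the weights to be independent. The common kernel of all but one of them contains a circle that violates $(*)$.

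So all isotropy groups are finite. The action lifts to the universal cover $\widetilde M$. The homotopy sequence of $T\to\widetilde M\to\widetilde M\times_TET$ shows that $H_2(\widetilde M/T;\mathbf Q)$ has dimension at least $r$. But $\widetilde M/T$ is a connected topological manifold of dimension at most two, a contradiction. ∎

**Lemma 1.2.** *Assume $(*)$ and $q\ge3$. There is an invariant decomposition $M=P\cup M_1$ along a closed hypersurface with the following properties.*

*(i) $P$ carries a $T$-invariant psc metric.*

*(ii) The pair $(M,M_1)$ is $2$-connected.*

*(iii) Every point of $M_1$ with nontrivial isotropy is a Seifert point. The orbifold $X=M_1/T$ is obtained from a union $X^{(1)}$ of ordinary $0$- and $1$-handles by attaching disjoint handles*
$$(D^2/H)\times D^{q-2}\tag{1.2}$$
*along $\partial(D^2/H)\times D^{q-2}$. Here $H$ is a finite cyclic group of rotations, possibly trivial, which depends on the handle.*

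*Proof.* By Mayer's theorem ([**May**], see also [**Ha**]), there is a *special* invariant Morse function on $M$. This means that in each of its handles (1.1), the group $H$ acts trivially on $V_-$.

Consider a handle of coindex at most two with $H\ne1$. The group $H$ acts faithfully on $V_+$. It preserves the orientation of $V_+$, since $M$ is orientable and $T$ is connected and abelian. Hence $\dim V_+=2$ and $H\subset SO(2)$. By $(*)$, $H$ is finite, so the critical orbit consists of Seifert points. In particular, for every handle of coindex at most two, $H$ acts freely on $V_+\setminus0$.

We now reorder the handles. Let $c$ be a critical orbit of coindex $a\le2$. Let $c'$ be the next critical orbit above it, and suppose that its coindex $a'$ is at least $a$. In an intermediate level set, the ascending sphere bundle of $c$ consists of free orbits. The descending sphere bundle of $c'$ consists of orbits with the same isotropy group as $c'$. If that group is nontrivial, the two are disjoint.

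Otherwise both lie in the free part of the level set, whose quotient has dimension $q-1$. Their images have dimensions $a-1$ and $q-a'-1$, and
$$(a-1)+(q-a'-1)<q-1 .$$
A small isotopy in the quotient makes the images disjoint, and it lifts to an equivariant isotopy. In either case the two handles can be interchanged, or attached simultaneously.

We may thus attach all handles of coindex at least three first. They are followed by those of coindex two, simultaneously, and then by those of coindex one and zero. Let $P$ be the union of the first group and $M_1$ the union of the others.

Then (i) follows from (S2), and (iii) by turning the handles of $M_1$ upside down. Finally, $M$ is obtained from $M_1$ by attaching, up to homotopy, disc bundles with fibers $D(V_+)$ of dimension at least three. This gives (ii). ∎

### 1.4 Metrics on torus bundles

Let $T$ act on a compact manifold $Q$ with finite isotropy groups, and freely on a dense set. An invariant metric on $Q$ has the form $b+h(\theta,\theta)$. Here $b$ is a metric on the orbifold $Q/T$, $\theta$ is a connection, and $h$ is a function from $Q/T$ to the inner products on the Lie algebra $\mathfrak t$.

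Fix an inner product $h_0$, and write $h=e^{2\varphi/r}k$ with $\det k=1$ relative to $h_0$. With $\Delta=\operatorname{div}\operatorname{grad}$, the scalar curvature of $Q$ is
$$S(b,\varphi,k)-\tfrac14|d\theta|^2_{h},\qquad S(b,\varphi,k)=\operatorname{scal}_b-2\Delta\varphi-\Big(1+\frac1r\Big)|d\varphi|^2-\frac14|k^{-1}dk|^2 .\tag{1.3}$$

In particular, if $b$ is psc, then $b+h(\theta,\theta)$ is psc for all sufficiently small constant $h$. The constant $h$ for which it is psc form a convex set.

The next lemma is a version with isotopies of a result in [**BB**].

**Lemma 1.3.** *Assume that $Q$ is closed and $d=\dim Q/T\ge2$. Every invariant psc metric on $Q$ is isotopic, through invariant psc metrics, to a metric $b+\varepsilon^2h_0(\theta,\theta)$ in which $b$ is psc and $\varepsilon$ is arbitrarily small.*

*Proof.* By (1.3), $S(b,\varphi,k)>0$. Replacing $h$ by $\varepsilon^2h$ leaves $S$ unchanged and multiplies the term $|d\theta|_h^2$ by $\varepsilon^2$. So it suffices to join $(b,\varphi,k)$ to a triple $(b',0,1)$ through triples with $S>0$.

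First replace $k$ by $k^s$, with $s$ decreasing from $1$ to $0$. The symmetric space $SL(r,\mathbf R)/SO(r)$ has nonpositive curvature, so the geodesic contraction $k\mapsto k^s$ does not increase lengths. Hence $S$ remains positive.

Next put $b_s=e^{2s\varphi/(d-1)}b$ and $\varphi_s=(1-s)\varphi$ for $0\le s\le1$. The formulas for a conformal change give
$$e^{2s\varphi/(d-1)}S(b_s,\varphi_s,1)=\operatorname{scal}_b-2\Delta\varphi-\Big[\frac{d-2}{d-1}(2s-s^2)+\Big(1+\frac1r\Big)(1-s)^2\Big]|d\varphi|^2 .$$
The bracket is at most $1+1/r$. So the right side is at least $S(b,\varphi,1)$, which is positive. ∎

## 2 Proof of the main theorem

This section is organized as follows. In Section 2.1 we describe the tangential structures involved. In Section 2.2 we construct a bordism that changes a torus bundle over $X$. In Section 2.3 we prove Theorem 1.1, and in Section 2.4 we state a conjecture.

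### 2.1 Tangential structures

For an oriented manifold or orbifold $Q$ of dimension at least three, let $\operatorname{Fr}(Q)$ be its bundle of oriented frames. This is a manifold. Let $\Gamma$ be a discrete group with a central element $z$ such that $z^2=1$. We allow $z=1$.

**Definition 2.1.** A *$(\Gamma,z)$-structure* on $Q$ is a principal $\Gamma$-covering of $\operatorname{Fr}(Q)$ whose monodromy along a noncontractible loop in a generic fiber is $z$.

This notion is unchanged if a trivial bundle is added to $TQ$. A connected oriented manifold $N$ has a *tautological* structure. It is the universal cover of $\operatorname{Fr}(N)$, with $\Gamma=\pi_1\operatorname{Fr}(N)$ and $z$ the class of the fiber loop. Then $\Gamma/\langle z\rangle=\pi_1(N)$, and $z\ne1$ exactly when the universal cover of $N$ is spin. This structure is the tangential $2$-type of $N$.

We need four elementary operations.

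**(F1)** The product of a $(\Gamma,z)$-manifold and a spin manifold has a $(\Gamma,z)$-structure. It is obtained by multiplying the monodromies, using $\{\pm1\}\to\{1,z\}$.

**(F2)** Let $p:E\to Q$ be a principal orbibundle for a torus $K$, and fix a basis of its Lie algebra $\mathfrak k$. Since $TE\cong\mathfrak k\oplus p^*TQ$, a structure on $Q$ pulls back to $E$.

**(F3)** Conversely, a structure on $E$ is such a pullback if its monodromy is trivial along the $K$-orbits in $\operatorname{Fr}(E)$. Indeed, the action then lifts to the covering. The action on $p^*\operatorname{Fr}(Q)$ is free, and we take the quotient.

**(F4)** Suppose that $E$ is a principal circle bundle over a manifold, with a structure whose monodromy along the orbits in $\operatorname{Fr}(E)$ is $z$. Then the structure extends over the associated disc bundle. Indeed, the only obstruction is the monodromy along a fiber circle, taken with the framing that extends over the disc. This framing differs from the invariant one by the noncontractible loop of rotations. So the monodromy is $z\cdot z=1$.

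We use the bordism theorem in the following relative form; see [**RS**], [**St**] and [**EF**].

**Proposition 2.1.** *Let $N$ be a compact connected oriented manifold of dimension at least five. Suppose that its tautological structure extends over a compact manifold $V$ with $\partial V=N\cup_{\partial N}N'$. If $N'$ has a psc metric with boundary metric $g$, then so does $N$.*

*Proof.* Use the structure to frame surgeries in dimensions at most two in the interior of $V$. These make the pair $(V,N)$ $2$-connected. By [**Wa**], $V$ is then built from $N$ with handles of index at least three. Dually, $N$ is obtained from $N'$ by interior surgeries of codimension at least three. Now apply (S1). ∎

### 2.2 Changing the bundle

Let $X$ be as in Lemma 1.2, and let $b$ be a psc metric on $\partial X$. Write $(y,w)$ for the coordinates on a handle (1.2), and $s$ for the coordinate on $[-2,2]$. Define
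$$\mathcal X=\big(X\times[-2,2]\big)\setminus\bigcup\big\{(y,w,s):|y|^2+s^2<\tfrac14\big\},\tag{2.1}$$
where the union is over all handles (1.2). The boundary of $\mathcal X$ consists of $X\times\{-2\}$, of $X\times\{2\}$, and of a bordism $Y$ from $\partial X$ to $\partial X$.

**Lemma 2.1.** *(i) The orbifold $Y$ has a psc metric that restricts to $b$ at both ends.*

*(ii) Let $A_-$ and $A_+$ be principal orbibundles over $X$ for the same torus. There is a principal orbibundle $A$ over $\mathcal X$ that agrees with the pullback of $A_-$ on $\{s\le0\}$ and with the pullback of $A_+$ on $\{s\ge0\}$.*

*(iii) There is a principal circle orbibundle over $X$ whose total space is a manifold.*

*Proof.* (i) For each handle (1.2), remove $S^{q-3}\times(D^3/H)$ from $\partial X\times[-2,2]$ and insert $D^{q-2}\times(S^2/H)$. The result is $Y$. In an orbifold chart, each of these operations is an $H$-equivariant surgery of codimension three. Apply (S1) to the psc metric $b+ds^2$.

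(ii) The slice $\mathcal X\cap\{s=0\}$ is a manifold that deformation retracts onto $X^{(1)}$. So it has the homotopy type of a graph. Both bundles are trivial over it, and we glue them there.

(iii) Take the trivial bundle over $X^{(1)}$. Over a handle (1.2), take $S^1\times_H(D^2\times D^{q-2})$, where $H$ is embedded in $S^1$. The latter is a trivial bundle over the attaching region, so the pieces can be glued. ∎

### 2.3 Proof of Theorem 1.1

By (W1) we may assume $(*)$. Then $q\ge3$ by Lemma 1.1, and we take the decomposition of Lemma 1.2. Choose a splitting $T=T'\times K$ and a product inner product $h_0=h'\oplus h_K$.

By Lemma 1.3 and (S3), we may assume that the boundary metric of $P$ is
$$b+\varepsilon^2h_K(\theta_K,\theta_K)+\delta^2h'(\theta',\theta').\tag{2.2}$$
Here $b$ is a psc metric on $\partial X$ and $(\theta',\theta_K)$ is a connection. We are free to take $\varepsilon$ and $\delta$ as small as we wish.

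**Step 1. Reduction to $M_1/T'$.** By hypothesis and Lemma 1.2(iii), $T'$ acts freely on $M_1$. Put $N=M_1/T'$. This is a compact connected oriented manifold of dimension $q+\dim K\ge6$, and it is a principal $K$-orbibundle over $X$. We claim:

$(**)$ *For small $\varepsilon$, the metric $g_\varepsilon=b+\varepsilon^2h_K(\theta_K,\theta_K)$ on $\partial N$ extends to a psc metric on $N$.*

Grant this, and let $g_N$ be the extension. Extend $\theta'$ to a connection on $M_1\to N$ that is a product near the boundary. For small $\delta$, the metric $g_N+\delta^2h'(\theta',\theta')$ on $M_1$ is psc and $T'$-invariant, with boundary metric (2.2). Gluing it to the metric on $P$ proves the theorem.

**Step 2. The type of the action.** Give $N$ its tautological $(\Gamma,z)$-structure. By Lemma 1.2(ii), the action of $T$ on $M_1$ is $\pi_1$-trivial. Hence so is the action of $K$ on $N$. The orbits in $\operatorname{Fr}(N)$ therefore define a homomorphism
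$$o:\pi_1(K)\to\{1,z\}.$$

We write $K=K_0\times K_1$ as follows.

- If $o$ is trivial, put $K_0=1$ and $K_1=K$. We call this the *even* case.
- Otherwise choose a basis of $\pi_1(K)$ such that $o$ is nontrivial on the first vector only. Let $K_0$ be the corresponding circle, and let $K_1$ be the subtorus spanned by the other vectors. We call this the *odd* case.

In both cases, (F3) shows that the structure on $N$ is pulled back from the orbifold $\widehat X=N/K_1$. Moreover,
$$N=\widehat X\times_XA_-,$$
where $A_-=N/K_0$ is a principal $K_1$-orbibundle over $X$.

**Step 3. Untwisting.** We choose a principal $K_1$-orbibundle $A_+$ over $X$ whose total space is a manifold.

In the even case, write $K=K_2\times T^3$, and choose $h_K$ to respect this splitting. Let $Z\to X$ be a principal $K_2$-orbibundle whose total space is a manifold. Under hypothesis (a) we have $\dim K_2\ge1$, so $Z$ exists by Lemma 2.1(iii). Under hypothesis (b), $X$ is a manifold and we take the trivial bundle. Put $A_+=Z\times T^3$.

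In the odd case $\dim K_1\ge2$, so $A_+$ exists by Lemma 2.1(iii). Put $Z=A_+$, and choose $h_K$ to respect the splitting $K_0\times K_1$.

These choices of $h_K$ are harmless, since all small constant fiber metrics in (2.2) give isotopic psc metrics.

Let $A\to\mathcal X$ be given by Lemma 2.1(ii). Let $\widehat{\mathcal X}$ be the preimage of $\mathcal X$ in $\widehat X\times[-2,2]$, and put
$$E=\widehat{\mathcal X}\times_{\mathcal X}A,\qquad E_+=\widehat X\times_XA_+ .$$
Over $\{s\le0\}$, the space $E$ is a part of $N\times[-2,0]$. Over $\{s\ge0\}$, it is a part of $E_+\times[0,2]$. Since $N$ and $A_+$ are manifolds, $E_+$ and $E$ are manifolds. We have
$$\partial E=N\cup E|_Y\cup E_+ .$$
The structure on $\widehat X$ gives one on $\widehat{\mathcal X}$. By (F2) this gives a structure on $E$, which extends the one on $N$.

Give $Y$ the metric of Lemma 2.1(i). Choose a connection on the $K$-orbibundle $E|_Y$ that is a product near the ends and equals $\theta_K$ at $s=-2$. In the even case, require that at $s=2$ it be the product of a connection on $\partial Z$ and the trivial connection of the factor $T^3$.

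By (1.3), the connection metric with fiber metric $\varepsilon^2h_K$ is psc on $E|_Y$ for small $\varepsilon$. It restricts to $g_\varepsilon$ on $\partial N$.

**Step 4. Filling the fibers.** We construct a $(\Gamma,z)$-manifold $F$ with $\partial F=E_+\cup F'$, such that the metric on $\partial E_+$ extends to a psc metric on $F'$.

*Even case.* Here $E_+=Z\times T^3$. Its structure is the product of the pulled-back structure on $Z$ and the spin structure of the invariant framing of $T^3$. Since $\Omega^{\rm Spin}_3=0$, this spin $3$-torus bounds a compact spin $4$-manifold $W$. Put
$$F=Z\times W,\qquad F'=\partial Z\times W,$$
with the structure given by (F1).

The metric on $\partial E_+$ is a product $g_Z+g_{\rm flat}$, so $g_Z$ is psc. Extend $g_{\rm flat}$ to any metric $g_W$ on $W$. For large $R$, the metric $g_Z+R^2g_W$ on $F'$ is psc. Its boundary metric is isotopic to $g_Z+g_{\rm flat}$ through psc metrics, so (S3) gives the required extension.

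*Odd case.* Here $E_+\to Z$ is a principal $K_0$-bundle. Its structure is pulled back from $\widehat X$, so the monodromy along the $K_0$-orbits is still $z$. Let $F$ be the associated disc bundle, with the structure given by (F4), and let $F'$ be its restriction to $\partial Z$.

On the fibers of $F'$, use a rotationally symmetric metric of nonnegative curvature that is a product near the boundary circle and has the required boundary length. That length is of order $\varepsilon$. By O'Neill's formula, the resulting connection metric on $F'$ has scalar curvature at least $\operatorname{scal}_b-O(\varepsilon^2)$. This is positive for small $\varepsilon$.

**Step 5. Conclusion.** Put $V=E\cup_{E_+}F$ and $N'=E|_Y\cup F'$. Then $\partial V=N\cup N'$, and the tautological structure of $N$ extends over $V$. By Steps 3 and 4, $N'$ has a psc metric with boundary metric $g_\varepsilon$. Proposition 2.1 now gives $(**)$. This completes the proof of Theorem 1.1. ∎

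### 2.4 A conjecture

The fourth circle in Theorem A is used only to make $Z$ a manifold over the singular points of $X$. This suggests the following.

**Conjecture.** *Theorem A holds with $T^3$ in place of $T^4$, for every fundamental group.*

## 3 Vanishing theorems and the degree of symmetry

In Section 3.1 we apply the same construction to circle actions. In Section 3.2 we bound the degree of symmetry. In Section 3.3 we show that our rank hypotheses cannot be lowered to two.

### 3.1 Circle actions

Let $\Omega_n^{\Gamma,z}$ be the bordism group of closed $n$-manifolds with $(\Gamma,z)$-structure. For the tautological structure of a spin manifold $M$, this group is $\Omega_n^{\rm Spin}(B\pi_1M)$.

**Theorem 3.1.** *Let $S^1$ act effectively and $\pi_1$-trivially on a closed connected oriented manifold $M$ of dimension $n\ge5$. Give $M$ its tautological structure. Then the class $2[M]\in\Omega_n^{\Gamma,z}$ contains a manifold with a psc metric.*

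*Proof.* If $(*)$ fails, or if the orbits in $\operatorname{Fr}(M)$ have nontrivial monodromy, then $M$ itself has a psc metric, by (W1) or (W2). So we assume that neither happens.

Since $q=n-1\ge3$, Lemmas 1.2 and 1.3 apply. By (F3), the structure on $M_1$ is pulled back from $X$. Let $A_-=M_1$, and let $A_+$ be $M_1$ with the inverse circle action. Form $A\to\mathcal X$ as in Lemma 2.1(ii). Its total space is a manifold, and we give it the structure of (F2).

Inverting the action reverses the vertical vector of the frame. So $A_+$ is $M_1$ with the opposite structure. The two ends $A_-$ and $A_+$ occur in $\partial A$ with opposite signs, and hence both are copies of $-M_1$.

Glue a copy of $M\times[0,1]$ to each end, along $M_1\times\{1\}$. This gives a bordism from $M\sqcup M$ to
$$P\cup A|_Y\cup P .$$
Choose a connection on $A|_Y$ that equals $\theta$ at one end and $-\theta$ at the other, where $\theta$ is given by Lemma 1.3. For small $\varepsilon$, the connection metric on $A|_Y$ is psc and restricts to $b+\varepsilon^2\theta^2$ at both ends. It therefore glues to the metrics on the two copies of $P$. ∎

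**Corollary 3.1.** *Let $\Phi$ be a homomorphism from $\Omega_n^{\Gamma,z}$ to an abelian group, which vanishes on all manifolds with psc metrics. Then $2\Phi[M]=0$ for $M$ as in Theorem 3.1, and $\Phi[M]=0$ for $M$ as in Theorem 1.1.* ∎

For spin manifolds this applies to the Rosenberg index in $KO_n(C^*\pi_1M)$ [**R**], with no hypothesis on $\pi_1M$. In particular, for these actions the Atiyah–Hirzebruch theorem follows from the Lichnerowicz formula. Such a geometric route to that theorem was taken earlier by Wiemeler [**Wi2**], who worked with invariant metrics on sums of $2^k$ copies of the manifold.

### 3.2 The degree of symmetry

Let $c(M)\in\mathbf N\cup\{\infty\}$ be the least number such that every finitely generated subgroup of the center of $\pi_1(M)$ can be generated by $c(M)$ elements.

**Theorem 3.2.** *Let $M$ be a closed connected orientable manifold with no psc metric. Every compact connected Lie group acting effectively on $M$ is a torus of rank at most $c(M)+3$. If the action has a fixed point, in particular if $\chi(M)\ne0$, the rank is at most $3$.*

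*Proof.* By [**LY**], the group is a torus $T$. Let $r$ be its rank. The image of $\pi_1(T)$ in $\pi_1(M)$ is central, so it is generated by at most $c(M)$ elements. By the theorem on elementary divisors, $\pi_1(T)$ has a basis of which at least $r-c(M)$ vectors lie in the kernel. These vectors span a subtorus whose action is $\pi_1$-trivial. By Theorem A, $r-c(M)\le3$.

If there is a fixed point, the action of $T$ itself is $\pi_1$-trivial, and so $r\le3$. ∎

For $\chi(M)\neq0$, the bound obtained in [**Wi1**] was $r<\frac12\dim M$.

### 3.3 Examples

Let $B$ be a simply connected spin $8$-manifold with $\widehat A(B)=1$. For $r\geq2$, let $B_r$ be the connected sum of $B$ with $r$ copies of $S^2\times S^6$. Let $M_r\to B_r$ be the principal $T^r$-bundle whose Chern classes are the generators of $H^2$ of these $r$ summands. Then $M_r$ is simply connected, and the action on it is free.

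Let $T'=T^{r-2}$ be a coordinate subtorus. Give the $T^2$-bundle $M_r/T'\to B_r$ the spin structure of (F2). A connected sum is bordant to the disjoint union of its summands. So $M_r/T'$ is spin bordant to the union of $B\times T^2$, with the invariant framing on $T^2$, and some torus bundles over $S^2\times S^6$. The latter have psc metrics. Hence the $\alpha$-invariant of $M_r/T'$ is that of $B\times T^2$, which is the nonzero element of $KO_{10}=\mathbf Z/2$.

By [**Hi**], $M_r/T'$ has no psc metric. By Lemma 1.3, $M_r$ then has no $T'$-invariant psc metric. Thus corank three in Theorem 1.1(b) is optimal for every $r$. Taking $r=2$ shows that Theorem A fails for $T^2$.

Finally, $M_2\times T^c$ has nonzero Rosenberg index, and so has no psc metric. It carries a free action of $T^{c+2}$, and its fundamental group is $\mathbf Z^c$. So the bound $c(M)+3$ in Theorem 3.2 is within one of the optimal bound. The conjecture of Section 2.4 would close this gap.
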